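\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}

\begin{document}

\title{Local connectedness of homogeneous continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{homogeneous continuum, local connectedness, Effros theorem, van Kampen--Flores theorem}
\subjclass[2020]{Primary 54F15; Secondary 54H15, 55N10, 54H05}

\begin{abstract}
We show that every contractible homogeneous continuum is locally connected. It suffices that its singular homology groups mod $2$ have fewer than continuum many elements. For a continuum lying in a $2n$-manifold only the degrees below $n$ are needed.

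Prajs asked whether simple connectivity alone is enough. We prove that it is for continua in $4$-manifolds and for $2$-dimensional continua with finite second \v Cech cohomology mod $2$. It is not enough if continua are allowed to be non-metrizable. The remaining metrizable case is left open.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In a homogeneous space one may hope to deduce local properties from global ones. For groups this works very well: Ungar \cite{Ung} proved that an $n$-connected Polish group is locally $n$-connected. We study the same question for homogeneous continua, and for the most basic local property.

All chains and (co)homology groups have coefficients in $\Z_2$. They are singular unless marked as \v Cech groups. Manifolds are connected, separable, metrizable and without boundary. We use the following terms.

\begin{definition}
A {\bf continuum} is a non-empty compact connected metrizable space. A space is {\bf homogeneous} if its homeomorphism group acts transitively on it.

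A set is {\bf small} if it has fewer than $2^{\aleph_0}$ elements. A space $X$ has {\bf small homology below $n$} if $H_k(X)$ is small for all $k<n$. It has {\bf small homology} if $H_k(X)$ is small for all $k$.
\end{definition}

Bing \cite{Bin} proved that a homogeneous plane continuum containing an arc is a circle, and Ungar \cite{Ung} proved that $2$-homogeneous continua are locally connected. K.~Kuperberg asked whether every arcwise connected homogeneous continuum is locally connected. Prajs \cite{Pra2} found a counterexample, an inverse limit of covering spaces of the Menger curve. In the problem list \cite{PraList} he raised the next question:
\begin{quote}
Is every simply connected homogeneous continuum locally connected?
\end{quote}
The results of Kallipoliti and Papasoglu \cite{KalPap} on simply connected homogeneous continua take local connectedness as a hypothesis. As far as we know, in dimensions above one it was not known to follow even from contractibility.

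We prove (see Theorem \ref{Main}) that a homogeneous continuum $X$ is locally connected in each of these cases:
\begin{itemize}
\item[A.] $X$ has small homology. This settles the contractible case.
\item[B.] $\dim X\le d$, $X$ has small homology below $d$, and $\check H^d(X)$ is finite.
\item[C.] $X$ embeds in a $2n$-manifold and has small homology below $n$.
\end{itemize}
Cases B and C with $d=n=2$ answer Prajs' question positively for $2$-dimensional continua with finite $\check H^2$ and for all continua in $4$-manifolds, in particular in $\R^3$ and $\R^4$ (see Corollary \ref{SimplyConnected}). In Section \ref{SectionExample} we show that the answer is negative without metrizability. We do not settle the question for the remaining metrizable continua. Example \ref{Join} shows where our argument stops.

Here is the idea of the proof. If $X$ is not locally connected, it is covered by open sets whose path components are negligible for its homeomorphism group (Section \ref{SectionThin}). We span a skeleton of a simplex on points $g_0x,\dots,g_mx$, using chains that depend on the homeomorphisms $g_i$ in an equivariant Borel way (Section \ref{SectionChains}). Disjoint faces then depend on disjoint sets of variables and can be moved independently. So, for generic $g_i$, none of those path components meets two disjoint faces. That contradicts the van Kampen--Flores theorem (Section \ref{SectionSeparated}).

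Building a map skeleton by skeleton in order to contradict a non-embedding theorem is the method of Matou\v sek \cite{Mat} and of Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW}. Baire category takes the place of their use of Ramsey's theorem. We exploit smallness through Mycielski's theorem, as in Pawlikowski's proof \cite{Paw} of Shelah's theorem on fundamental groups of locally connected continua; see \cite{ConCor} for first homology.

\section{Thin covers}\label{SectionThin}

In this section we restate the failure of local connectedness in terms of Baire category. Throughout Sections \ref{SectionThin}--\ref{SectionSeparated}, $G$ is a Polish group acting continuously on a non-empty Polish space $X$. We use without comment that analytic sets have the Baire property \cite[21.6]{Kec}.

Path components of open sets form a basis of a finer topology on $X$, which goes back to Gleason and Palais \cite{GlePal}. Every map from a locally path-connected space to $X$ stays continuous in that topology \cite[Theorem 2.2]{BDLM}. We need this special case:
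\begin{equation}\label{Open}
\parbox{0.82\textwidth}{if $\sigma$ is a singular simplex in $X$ and $C$ is a path component of an open subset of $X$, then $\sigma^{-1}(C)$ is open.}
\end{equation}

\begin{definition}
A set $C\subset X$ is {\bf thin} if $\{g\in G: gy\in C\}$ is meager in $G$ for every $y\in X$. A {\bf thin cover} of $X$ is a countable open cover such that all path components of its members are thin.
\end{definition}

A countable open refinement of a thin cover is a thin cover. A thin cover stays thin if $G$ is replaced by an open subgroup.

The next result is the only place where transitivity is used. It relies on the theorem of Effros \cite{Eff}: if the action is transitive, then the map $g\mapsto gy$ from $G$ to $X$ is open for every $y\in X$.

\begin{proposition}\label{ThinExists}
If the action is transitive and $X$ is not locally path-connected, then $X$ has a thin cover.
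\end{proposition}

\begin{proof}
Suppose there is no thin cover. As $X$ is Lindel\"of, there is $x\in X$ such that every open neighborhood of $x$ has a path component that is not thin. By transitivity it suffices to show that every neighborhood $V$ of $x$ contains a path-connected open neighborhood of $x$.

Choose a symmetric open neighborhood $N$ of $1\in G$ with $N^3x\subset V$. The set $Nx$ is open. Let $C$ be a path component of $Nx$ and $y$ a point such that $A=\{g: gy\in C\}$ is non-meager. The set $C$ is analytic, since it consists of the endpoints of paths in $Nx$ starting at a fixed point. Hence $A$ is analytic. By Pettis' theorem \cite[9.9]{Kec}, $AA^{-1}$ contains an open neighborhood $N'\subset N$ of $1$.

If $h=a_1a_2^{-1}$ with $a_1,a_2\in A$, then $h(a_2y)=a_1y$, so $hC$ meets $C$. Therefore $N'C$ is path-connected. It is open by the Effros theorem, and $C\subset N'C\subset N^2x$. Pick $g\in N$ with $gx\in C$. Then $g^{-1}N'C$ is the required neighborhood.
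\end{proof}

\section{Equivariant chains}\label{SectionChains}

Our aim here is to fill cycles in $X$ in a way that is Borel and commutes with the action of $G$.

\subsection{Lists of simplices}
Let $\Sigma_k$ be the Polish space of singular $k$-simplices in $X$. Elements of the Polish space
$$L_k=L_k(X)=\bigsqcup_{r\ge 0}\Sigma_k^{\,r}$$
will be called {\bf lists}. A list $a$ represents the chain $[a]$, the sum of its entries. Write $a+b$ for concatenation, and $\partial a$ for the list of all codimension one faces of all entries of $a$, in a fixed order. These operations and the action of $G$ are continuous on lists, and they represent the corresponding operations on chains.

We have $[a]=[b]$ if and only if the entries of $a+b$ can be grouped into pairs of equal simplices. So $[a]=[b]$ is a closed condition. Consequently, lists that represent boundaries form an analytic set.

Let $Z_k$ be the group of reduced $k$-cycles of $X$. In particular, $Z_0$ consists of the $0$-chains with an even number of points.

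\begin{definition}
A subgroup $B$ of $Z_k$ is {\bf admissible} if it is $G$-invariant, $Z_k/B$ is small, and $\{a\in L_k:[a]\in B\}$ is analytic.
\end{definition}

For example, the group of $k$-boundaries is admissible if $H_k(X)$ is small. Smallness will be used through the following standard pigeonhole principle.

\begin{lemma}\label{Pigeonhole}
Suppose $A$ is a non-meager analytic subset of a Polish space and $o$ is a function from $A$ to a small set. If $E=\{(p,q)\in A\times A: o(p)=o(q)\}$ is analytic, then $o$ is constant on a non-meager analytic subset of $A$.
\end{lemma}

\begin{proof}
The fibers of $o$ are sections of $E$, so they are analytic. Suppose all of them are meager. Then $E$ is meager by the Kuratowski--Ulam theorem \cite[8.41]{Kec}. Choose a non-empty open set $O$ in which $A$ is comeager. It has no isolated points, as such a point would lie in $A$ and its fiber would not be meager. The set $(A\times A)\setminus E$ is comeager in $O\times O$. By Mycielski's theorem \cite[19.1]{Kec} it contains all pairs of distinct points of some Cantor set. Thus $o$ takes $2^{\aleph_0}$ values, a contradiction.
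\end{proof}

\subsection{Equivariant skeleta}
Fix $m$. Let $\Delta_m$ be the simplex with vertices $0,\dots,m$, and let $\Delta_m^{(n)}$ be its $n$-skeleton. We identify a face with its set of vertices. Following \cite{GPPTW}, call a chain map $\gamma\colon C_*(\Delta_m^{(n)})\to C_*(X)$ from simplicial to singular chains {\bf nontrivial} if it sends each vertex to an odd number of points. For such $\gamma$ and an $(n+1)$-dimensional face $T$ of $\Delta_m$ we have
$$\gamma(\partial T)=\sum_{j\in T}\gamma(T\setminus\{j\})\in Z_n.$$

Let $S$ be a face, and let $G$ act on $G^S$ by left multiplication in all coordinates. Put $i=\min S$ and
$$u_S(g)=(g_i^{-1}g_j)_{j\in S\setminus\{i\}}.$$
The map $g\mapsto(g_i,u_S(g))$ is a homeomorphism of $G^S$ onto $G\times G^{S\setminus\{i\}}$. So the equivariant Borel functions $G^S\to L_k$ are exactly the functions
\begin{equation}\label{Form}
g\mapsto g_i\cdot b(u_S(g)),\qquad b\colon G^{S\setminus\{i\}}\to L_k\ \text{ Borel}.
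\end{equation}
We also regard functions on $G^S$ as functions on $G^{m+1}$.

\begin{definition}
Suppose $c=(c_S)$ is a family of equivariant Borel functions $c_S\colon G^S\to L_{\dim S}$ indexed by the faces of $\Delta_m^{(n)}$. For $g\in G^{m+1}$ put $\gamma_g(S)=[c_S(g)]$. Let $\Omega(c)$ be the Borel set of all $g$ for which $\gamma_g$ is a nontrivial chain map. We call $c$ an {\bf equivariant $n$-skeleton} if $\Omega(c)$ is non-meager.

Given $B\subset Z_n$, let $\Omega(c,B)$ be the set of all $g\in\Omega(c)$ such that $\gamma_g(\partial T)\in B$ for every $(n+1)$-dimensional face $T$.
\end{definition}

\begin{proposition}\label{Normalize}
If there is an equivariant $n$-skeleton and $B\subset Z_n$ is admissible, then there is an equivariant $n$-skeleton $c'$ with $\Omega(c',B)$ non-meager.
\end{proposition}

\begin{proof}
Let $c$ be an equivariant $n$-skeleton. Below, $S$ ranges over the $n$-dimensional faces and $T$ over the $(n+1)$-dimensional ones. The group $G$ acts on the small group $Q=Z_n/B$.

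Assign to $g\in\Omega(c)$ the finite family $(\gamma_g(\partial T)+B)_T$ of elements of $Q$. Two such families are equal when finitely many lists, which depend on the two points in a Borel way, represent elements of $B$. That is an analytic condition. By Lemma \ref{Pigeonhole} the family has a constant value $(o_T)$ on a non-meager analytic set $\Omega_1\subset\Omega(c)$.

Put $a_S=o_{S\cup\{0\}}$ if $0\notin S$, and $a_S=0$ if $0\in S$. Then
\begin{equation}\label{Coboundary}
o_T=\sum_{j\in T}a_{T\setminus\{j\}}\quad\text{for all }T.
\end{equation}
This is clear if $0\in T$. If $0\notin T$, it follows by applying $\gamma_g$, $g\in\Omega_1$, to the identity $\partial\partial(T\cup\{0\})=0$.

Choose lists $w_S$ that represent cycles in the classes $a_S$. Apply Lemma \ref{Pigeonhole} again, now to the function $g\mapsto(g_{\min S}^{-1}\,a_S)_S$, which is represented by the lists $g_{\min S}^{-1}w_S$. It is constant on a non-meager set $\Omega_2\subset\Omega_1$. Fix $g^*\in\Omega_2$ and put
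$$c'_S(g)=c_S(g)+g_i(g_i^*)^{-1}w_S,\qquad i=\min S.$$
Leave the functions of lower dimension unchanged. The functions $c'_S$ are Borel and equivariant. Since we added only reduced cycles, $\Omega(c')=\Omega(c)$. For $g\in\Omega_2$ the added cycle lies in the class $g_i(g_i^*)^{-1}a_S=a_S$. By \eqref{Coboundary} we get $\Omega_2\subset\Omega(c',B)$.
\end{proof}

\begin{proposition}\label{SkeletaExist}
If $X$ has small homology below $n$, then there is an equivariant $n$-skeleton.
\end{proposition}

\begin{proof}
For an equivariant $0$-skeleton fix $x\in X$ and put $c_{\{i\}}(g)=g_ix$.

Suppose $k<n$ and there is an equivariant $k$-skeleton. Let $B$ be the group of $k$-boundaries. By Proposition \ref{Normalize} there is an equivariant $k$-skeleton $c$ with $\Omega(c,B)$ non-meager. Let $T$ be a $(k+1)$-dimensional face and $i=\min T$. By \eqref{Form},
$$\sum_{j\in T}c_{T\setminus\{j\}}(g)=g_i\cdot z_T(u_T(g))$$
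for a Borel function $z_T\colon G^{T\setminus\{i\}}\to L_k$. The set
$$\{(u,b)\in G^{T\setminus\{i\}}\times L_{k+1}:[\partial b]=[z_T(u)]\}$$
is Borel. By the Jankov--von Neumann theorem \cite[18.1]{Kec} it has a selection over its projection that is measurable for the $\sigma$-algebra generated by analytic sets. Extend the selection by the empty list. The resulting function is Baire measurable, so it agrees with a Borel function $b_T$ outside a meager set $M_T$ \cite[8.38]{Kec}. Put $c_T(g)=g_i\cdot b_T(u_T(g))$.

If $g\in\Omega(c,B)$, then $[z_T(u_T(g))]$ is a boundary. If in addition $u_T(g)\notin M_T$, then $\partial[c_T(g)]=\gamma_g(\partial T)$. The maps $u_T\colon G^{m+1}\to G^{T\setminus\{i\}}$ are continuous and open, so the additional conditions exclude only a meager set. Thus the functions $c_T$ extend $c$ to an equivariant $(k+1)$-skeleton.
\end{proof}

\section{Separated chain maps}\label{SectionSeparated}

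We now show that a thin cover keeps disjoint faces of a generic equivariant skeleton apart, and we draw the consequences. The {\bf support} $|z|$ of a chain $z$ is the union of the images of its simplices.

\begin{definition}
Let $\U$ be an open cover of $X$. A nontrivial chain map $\gamma\colon C_*(\Delta_m^{(n)})\to C_*(X)$ is {\bf $\U$-separated} if, for all disjoint faces $S$ and $T$, no path component of a member of $\U$ meets both $|\gamma(S)|$ and $|\gamma(T)|$.
\end{definition}

In particular, those supports are disjoint.

\begin{theorem}\label{SeparatedExist}
Suppose $X$ has small homology below $n$, $\U$ is a thin cover of $X$, and $B\subset Z_n$ is admissible. For every $m$ there is a $\U$-separated chain map $\gamma\colon C_*(\Delta_m^{(n)})\to C_*(X)$ with $\gamma(\partial T)\in B$ for all $(n+1)$-dimensional faces $T$.
\end{theorem}

The choice $B=Z_n$ is always allowed.

\begin{proof}
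By Propositions \ref{SkeletaExist} and \ref{Normalize} there is an equivariant $n$-skeleton $c$ with $\Omega(c,B)$ non-meager.

For a list $a$, let $P(a)$ be the countable set of values of its entries at points with rational barycentric coordinates. By \eqref{Open}, a path component of an open set that meets the support of $[a]$ also meets $P(a)$.

Fix disjoint faces $S$ and $T$ of $\Delta_m^{(n)}$. Let $D$ be the set of all $g\in G^{m+1}$ such that some point of $P(c_S(g))$ is joined to some point of $P(c_T(g))$ by a path in a member of $\U$. It is a countable union of projections of Borel sets, so it is analytic. We claim it is meager.

Use the coordinates
$$h=g_{\min S},\qquad u=u_S(g),\qquad v=(g_j)_{j\notin S}$$
on $G^{m+1}$, and fix $u$ and $v$. Since $T$ is disjoint from $S$, the list $c_T(g)$ does not depend on $h$. Only countably many path components $C$ of members of $\U$ meet $P(c_T(g))$. By \eqref{Form}, $c_S(g)=h\cdot a$ for a list $a$ that does not depend on $h$. So the section of $D$ over $(u,v)$ is the union of the sets $\{h: hy\in C\}$, where $y\in P(a)$ and $C$ is one of those components. This is a countable union of meager sets. The Kuratowski--Ulam theorem proves the claim.

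Choose $g\in\Omega(c,B)$ outside the finitely many sets $D$, and put $\gamma=\gamma_g$.
\end{proof}

\begin{corollary}\label{Bounding}
Suppose $X$ is compact, has small homology below $n$, and has a thin cover $\U$. Let $\phi\colon X\to M$ be a map to a manifold or to a compact polyhedron. For every $m$ there is a $\U$-separated chain map $\gamma$ on $\Delta_m^{(n)}$ such that all cycles $\phi_\#\gamma(\partial T)$, $\dim T=n+1$, bound in $M$.
\end{corollary}

\begin{proof}
Let $B$ consist of all $z\in Z_n$ such that $\phi_\#z$ bounds in $M$. As $H_n(M)$ is countable, $Z_n/B$ is small. Lists that represent elements of $B$ form the projection of a closed subset of $L_n(X)\times L_{n+1}(M)$. Since $X$ is compact and $M$ is an ANR, $\phi\circ g$ is homotopic to $\phi$ for all $g$ near $1$. Hence the stabilizer of $B$ is an open subgroup of $G$. Apply Theorem \ref{SeparatedExist} to that subgroup.
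\end{proof}

The {\bf order} of a cover is the largest number of its members with a common point.

\begin{lemma}\label{Nerve}
Suppose $\U$ has order at most $d+1$ and $\gamma$ is $\U$-separated. Let $Y$ be the union of all supports $|\gamma(S)|$. There is a map $f$ from $Y$ to a compact polyhedron $K$ of dimension at most $d$ such that $f(|\gamma(S)|)\cap f(|\gamma(T)|)=\emptyset$ for all disjoint faces $S$ and $T$.
\end{lemma}

\begin{proof}
The compactum $Y$ is a quotient of a disjoint union of finitely many simplices. By \eqref{Open} the sets $Y\cap C$, where $C$ is a path component of a member of $\U$, are open in $Y$. They form a cover of order at most $d+1$. Let $K$ be the nerve of a finite subcover, and define $f$ by a subordinate partition of unity. Two points with the same image lie in a common set $C$, so they cannot come from disjoint faces.
\end{proof}

We use the homological van Kampen--Flores theorem in the following form. For $M=\R^{2n}$ the condition on boundaries holds automatically, and the theorem is proved in \cite[Section 2]{GPPTW}. The general case is proved in Section \ref{SectionAppendix}.

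\begin{theorem}\label{VKF}
Let $M$ be a $2n$-manifold, $n\ge1$. Suppose $\gamma\colon C_*(\Delta_{2n+2}^{(n)})\to C_*(M)$ is a nontrivial chain map and $\gamma(\partial T)$ bounds in $M$ for every $(n+1)$-dimensional face $T$. Then the images of some two disjoint faces have intersecting supports.
\end{theorem}

\begin{theorem}\label{NoThin}
Let $d,n\ge1$. The space $X$ has no thin cover in any of the following cases:
\begin{itemize}
\item[a)] $\dim X\le d$ and $X$ has small homology below $d+1$;
\item[b)] $X$ is compact and has small homology;
\item[c)] $X$ is compact, $\dim X\le d$, $X$ has small homology below $d$, and $\check H^d(X)$ is finite;
\item[d)] $X$ is compact, embeds in a $2n$-manifold, and has small homology below $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose $\U$ is a thin cover.

a) and b). We may assume that $\U$ has order at most $d+1$. In case a) pass to a refinement. In case b) pass to a finite subcover and choose $d$ accordingly. Theorem \ref{SeparatedExist} gives a $\U$-separated chain map $\gamma$ on $\Delta_{2d+4}^{(d+1)}$. Take $f\colon Y\to K$ from Lemma \ref{Nerve} and embed $K$ in $\R^{2d+2}$. Then $f_\#\gamma$ contradicts Theorem \ref{VKF}.

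c). Again assume that $\U$ has order at most $d+1$. We evaluate \v Cech classes on singular cycles through the natural homomorphism from \v Cech to singular cohomology. Since $\check H^d(X)$ is finite, there is a map $\phi$ from $X$ to a compact polyhedron that induces an epimorphism onto $\check H^d(X)$. By Corollary \ref{Bounding} there is a $\U$-separated chain map $\gamma$ on $\Delta_{2d+4}^{(d)}$ such that every class in $\check H^d(X)$ vanishes on all cycles $\gamma(\partial T)$, $\dim T=d+1$.

Take $f\colon Y\to K$ from Lemma \ref{Nerve}. As $\dim X\le d$, we have $\check H^{d+1}(X,Y)=0$, so $\check H^d(X)\to\check H^d(Y)$ is onto. Therefore every class in $H^d(K)$ vanishes on $f_\#\gamma(\partial T)$. That means $f_\#\gamma(\partial T)$ bounds in $K$.

For a face $T$ of $\Delta_{2d+4}^{(d+1)}$, let $F_T$ be the union of the compact sets $f(|\gamma(S)|)$ over all $S\subset T$ with $\dim S\le d$. Disjoint faces have disjoint sets $F_T$. Let $K_T$ be the union of the closed simplices of $K$ that meet $F_T$. If $K$ is triangulated finely enough, disjoint faces have disjoint subcomplexes $K_T$. Since $H_{d+1}(K,K_T)=0$, the cycle $f_\#\gamma(\partial T)$ bounds in $K_T$ when $\dim T=d+1$. Hence $f_\#\gamma$ extends to $\Delta_{2d+4}^{(d+1)}$, with the image of each face $T$ supported in $K_T$. As $K$ embeds in $\R^{2d+2}$, this contradicts Theorem \ref{VKF}.

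d). Apply Corollary \ref{Bounding} with $m=2n+2$ and with $\phi$ the embedding. The chain map $\phi_\#\gamma$ contradicts Theorem \ref{VKF}.
\end{proof}

The ranges of degrees in Theorem \ref{NoThin} cannot be shortened.

\begin{example}\label{Join}
Let $J$ be the compact join of $n+1$ copies of the Cantor group $A$, with the natural action of $A^{n+1}$. Write its points as $\sum t_ia_i$. The coordinate $a_i$ is constant on each path component of $\{t_i>0\}$, so these $n+1$ open sets form a thin cover. The compactum $J$ is $n$-dimensional, hence it embeds in $\R^{2n+1}$.

It is also $(n-1)$-connected. Indeed, deform a map $S^k\to J$ by replacing each $t_i$ with $\max\{t_i-s/(2n+2),0\}$, $0\le s\le1$, and normalizing the sum. As $S^k$ is compact and locally connected, the final map lies in a join of $n+1$ non-empty finite sets. Such a join is $(n-1)$-connected.

For $n=2$ we get a simply connected $2$-dimensional continuum with a thin cover. So a positive answer to Prajs' question would have to use more than the existence of a thin cover.
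\end{example}

\section{Homogeneous continua}

The homeomorphism group of a compactum is a Polish group acting continuously on it. So Proposition \ref{ThinExists} and Theorem \ref{NoThin} combine to give our main result.

\begin{theorem}\label{Main}
Let $d,n\ge1$. A homogeneous continuum $X$ is locally connected if it satisfies one of the following conditions:
\begin{itemize}
\item[a)] $X$ has small homology;
\item[b)] $\dim X\le d$, $X$ has small homology below $d$, and either $H_d(X)$ is small or $\check H^d(X)$ is finite;
\item[c)] $X$ embeds in a $2n$-manifold and has small homology below $n$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{Contractible}
Every contractible homogeneous continuum is locally connected. The same holds for every homogeneous continuum that is weakly contractible or has the homotopy type of a CW complex.
\end{corollary}

\begin{proof}
All groups $H_k(X)$ are finite. In the last case this is because a compactum homotopy equivalent to a CW complex is dominated by a finite complex.
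\end{proof}

\begin{corollary}\label{SimplyConnected}
A simply connected homogeneous continuum $X$ is locally connected if it embeds in a $4$-manifold, or if $\dim X\le2$ and $\check H^2(X)$ is finite.
\end{corollary}

\begin{proof}
Here $H_0(X)=\Z_2$ and $H_1(X)=0$, so $X$ has small homology below $2$.
\end{proof}

\begin{remark}
Prajs also asked whether $S^2$ is the only $2$-dimensional simply connected homogeneous continuum in $\R^3$ (see \cite{KalPap}). Corollary \ref{SimplyConnected} reduces that question to the locally connected case. Kallipoliti and Papasoglu ask whether every non-degenerate, locally connected, simply connected homogeneous continuum contains a disc. They observe that by \cite{Pra1} a positive answer would settle the locally connected case. It would therefore settle the whole question.
\end{remark}

In finite dimensions compactness is not needed. Part a) of Theorem \ref{NoThin} gives the following.

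\begin{theorem}
If a Polish group acts continuously and transitively on a finite-dimensional Polish space $X$ with small homology, then $X$ is locally path-connected.
\end{theorem}

That applies to every finite-dimensional, locally compact, separable metrizable homogeneous space with small homology. The group is the stabilizer of $\infty$ in the homeomorphism group of the one-point compactification.

\begin{example}
The pseudo-arc is homogeneous and not locally connected, and all its reduced \v Cech groups vanish. So singular homology cannot be replaced by \v Cech homology in part a) of Theorem \ref{Main}. Prajs' curve \cite{Pra2} is arcwise connected and, like every curve, embeds in $\R^3$. It shows that the condition in degree $d$ cannot be dropped from part b) for $d=1$, and that $2n$ cannot be replaced by $2n+1$ in part c) for $n=1$.
\end{example}

Here is what remains of Prajs' question, followed by the next step suggested by Ungar's theorem on groups.

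\begin{problem}
Is there a simply connected homogeneous continuum that is not locally connected and embeds in no $4$-manifold?
\end{problem}

\begin{problem}
Is every contractible homogeneous continuum locally simply connected?
\end{problem}

\section{A non-metrizable example}\label{SectionExample}

Prajs' question makes sense for compact connected Hausdorff spaces. In this section we answer that version negatively. The space is obtained by doubling $S^2\times S^2$ along many mirrors at once, as in the basic construction for reflection groups \cite{Dav}.

\begin{theorem}
There is a simply connected homogeneous compact Hausdorff space that is not locally connected at any point.
\end{theorem}

\begin{proof}
Let $Z=S^2\times S^2$. For $z=(a,b)\in Z$ define $f_z\colon Z\to[0,4]$ by
$$f_z(x,y)=\|x-a\|\cdot\|y-b\|.$$
Put
$$X=\{(w,t)\in Z\times[-4,4]^Z: |t_z|=f_z(w)\text{ for all }z\in Z\}.$$
This is a compact Hausdorff space. Let $p\colon X\to Z$ be the projection. Let $X_+$ be the set of points with all $t_z\ge0$. It is homeomorphic to $Z$, hence simply connected.

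The group $SO(3)\times SO(3)$ acts on $X$ by moving $w$ and permuting the coordinates $t_z$. It is transitive on the set of fibers of $p$. Changing signs of coordinates $t_z$ is transitive on each fiber. So $X$ is homogeneous.

Every point of $Z$ has an open neighborhood $O$ on which infinitely many functions $f_z$ are positive. The signs of the corresponding $t_z$ are constant on each connected subset of $p^{-1}(O)$. They are not all constant on any non-empty open subset, since a basic open set restricts only finitely many coordinates. So $X$ is nowhere locally connected.

Let $u$ be a map from $I=[0,1]$ or from $I^2$ to $Z$, and put $O_z=\{f_z\circ u>0\}$. Lifts of $u$ to $X$ correspond to arbitrary choices of a sign for each $z$ and each component of $O_z$. If $u$ is a path whose first coordinate is onto $S^2$, then no component of $O_z$ contains both $0$ and $1$. So $u$ has a lift with any prescribed endpoints in the two fibers. Hence $X$ is path-connected.

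Fix $q\in X_+$ and let $p(q)=(x_0,y_0)$. Let $\lambda$ be a loop at $q$, with $p\circ\lambda=(\alpha,\beta)$. We show that $\lambda$ is null-homotopic.

{\bf Case 1:} $\beta$ is constant. Choose a surjective loop $\sigma$ in $S^2$ at $y_0$ and put $u(s,r)=(\alpha(s),\sigma(r))$. Each component of $O_z$ is a product $J\times J'$ of intervals, and $J'$ does not contain both $0$ and $1$. If $0\in J'$, give $J\times J'$ the sign that $t_z\circ\lambda$ has on $J$. Otherwise give it the sign $+$. The resulting lift equals $\lambda$ on the side $r=0$. It maps the other three sides into $X_+$, because $\lambda(0)=\lambda(1)\in X_+$. So $\lambda$ is homotopic to a loop in $X_+$ and is null-homotopic. By symmetry the same holds if $\alpha$ is constant.

{\bf Case 2:} $\lambda$ is arbitrary. After concatenating $\lambda$ with loops in $X_+$ we may assume that $\beta([0,1/3])=S^2$ and $\alpha([2/3,1])=S^2$. Put $u(s,r)=(\alpha(s),\beta(r))$. Again each component of $O_z$ is a product $J\times J'$ of intervals. If $J\cap J'$ is non-empty, then $t_z\circ\lambda$ has constant sign on this interval, and we give $J\times J'$ that sign. Otherwise we give it the sign $+$. The resulting lift equals $\lambda$ on the diagonal.

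A component containing the corner $(1,0)$ has $J\subset(2/3,1]$ and $J'\subset[0,1/3)$, so its sign is $+$. Thus the lift sends $(1,0)$ to $q$. Consequently $\lambda$ is homotopic to the product of the two loops at $q$ given by the sides $r=0$ and $s=1$. Both are null-homotopic by Case 1.
\end{proof}

\section{Appendix: Manifolds versus Euclidean spaces}\label{SectionAppendix}

Here we prove Theorem \ref{VKF} for an arbitrary $2n$-manifold $M$. This is a version for chain maps of Volovikov's theorem \cite{Vol}. See \cite{ABG} for related results on chain maps into manifolds.

Let $W$ be a free resolution of $\Z_2$ over the group ring of the group $\langle\tau\rangle$ of order two. For a non-negative chain complex $C$ with an involution $\tau$ put
$$H^*_\tau(C)=H^*(\operatorname{Hom}_\tau(W\otimes C,\Z_2)).$$
For the singular complex of a space with an involution this is Borel cohomology. Equivariant quasi-isomorphisms induce isomorphisms, and $H^*_\tau(\Z_2)=\Z_2[t]$ with $\deg t=1$. If $C$ has an invariant augmentation, we also write $t^k$ for the pullback of $t^k$ to $H^*_\tau(C)$.

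Put $A=C_*(\Delta_{2n+2})$ and let $\tau$ swap the factors of $A\otimes A$. Let $D\subset A\otimes A$ be spanned by all $S\otimes T$, where $S$ and $T$ are disjoint faces of dimension at most $n$. It is the cellular chain complex of the deleted product of $\Delta_{2n+2}^{(n)}$. The class $t^{2n}\in H^{2n}_\tau(D)$ is the mod $2$ van Kampen obstruction of that complex, and van Kampen's theorem says that it is non-zero (see \cite[Section 2]{GPPTW}).

\begin{lemma}\label{Thom}
Let $\tau$ swap the factors of $M\times M$, and let $F$ be the complement of the diagonal. There is a class $e\in H^{2n}_\tau(M\times M)$ that vanishes on $F$ and restricts to $t^{2n}$ at each point of the diagonal.
\end{lemma}

\begin{proof}
The group $H^k(M\times M,F)$ is zero for $k<2n$ and is $\Z_2$ for $k=2n$. Its generator, the orientation class mod $2$, restricts to the generator for every chart $\R^{2n}\subset M$ \cite[Section 6.2]{Spa}. By the spectral sequence of the Borel construction, the same statements hold for $H^{2n}_\tau(M\times M,F)$. Let $e$ be the image of its generator in $H^{2n}_\tau(M\times M)$.

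In a chart, the pair is the product of the diagonal with $(\R^{2n},\R^{2n}\setminus\{0\})$, on which $\tau$ acts by $-1$. The generator is then the Thom class of the sum of $2n$ copies of the sign line bundle. Its restriction to a point of the diagonal is the Euler class $t^{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{VKF}]
By hypothesis there is a linear map $\mu\colon\partial A_{n+1}\to C_{n+1}(M)$ with $\partial\mu=\gamma$. Extend $\gamma$ to a chain map on all of $A$ by taking $\mu\partial$ in degree $n+1$ and zero in higher degrees. The shuffle map $C_*(M)\otimes C_*(M)\to C_*(M\times M)$ commutes with the swaps. Composing it with $\gamma\otimes\gamma$ gives an equivariant chain map
$$\Gamma\colon A\otimes A\to C_*(M\times M),\qquad |\Gamma(S\otimes T)|\subset|\gamma(S)|\times|\gamma(T)|.$$

Fix a vertex $v$. The chain map $j\colon\Z_2\to A\otimes A$ with $j(1)=v\otimes v$ is an equivariant quasi-isomorphism, and it splits the augmentation. Write $\gamma(v)=x_1+\dots+x_r$ with distinct points $x_i$; here $r$ is odd. Then $\Gamma j$ is the sum of the equivariant chain maps
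$$1\mapsto(x_i,x_i)\qquad\text{and}\qquad 1\mapsto(x_i,x_k)+(x_k,x_i),\quad i<k.$$
By Lemma \ref{Thom}, each map of the first kind pulls $e$ back to $t^{2n}$. Each map of the second kind factors through $C_*(F)$, so it pulls $e$ back to $0$. As $r$ is odd, $\Gamma^*e=t^{2n}$.

If the images of disjoint faces always had disjoint supports, then $\Gamma(D)$ would lie in $C_*(F)$. That would give $t^{2n}=0$ in $H^{2n}_\tau(D)$, contrary to van Kampen's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} S. Avvakumov, M. Bin, X. Goaoc, {\em Intersection patterns of set systems on manifolds with slowly growing homological shatter functions}, arXiv:2601.02920.

\bibitem{Bin} R. H. Bing, {\em A simple closed curve is the only homogeneous bounded plane continuum that contains an arc}, Canad. J. Math. 12 (1960), 209--230.

\bibitem{BDLM} N. Brodskiy, J. Dydak, B. Labuz, A. Mitra, {\em Covering maps for locally path-connected spaces}, Fund. Math. 218 (2012), 13--46.

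\bibitem{ConCor} G. R. Conner, S. M. Corson, {\em On the first homology of Peano continua}, Fund. Math. 232 (2016), 41--48.

\bibitem{Dav} M. W. Davis, {\em Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. 117 (1983), 293--324.

\bibitem{Eff} E. G. Effros, {\em Transformation groups and $C^*$-algebras}, Ann. of Math. 81 (1965), 38--55.

\bibitem{GlePal} A. M. Gleason, R. S. Palais, {\em On a class of transformation groups}, Amer. J. Math. 79 (1957), 631--648.

\bibitem{GPPTW} X. Goaoc, P. Pat\'ak, Z. Pat\'akov\'a, M. Tancer, U. Wagner, {\em Bounding Helly numbers via Betti numbers}, in: A Journey Through Discrete Mathematics, Springer, Cham 2017, 407--447; arXiv:1310.4613.

\bibitem{KalPap} M. Kallipoliti, P. Papasoglu, {\em Simply connected homogeneous continua are not separated by arcs}, Topology Appl. 154 (2007), 3039--3047.

\bibitem{Kec} A. S. Kechris, {\em Classical descriptive set theory}, Graduate Texts in Math. 156, Springer, New York 1995.

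\bibitem{Mat} J. Matou\v sek, {\em A Helly-type theorem for unions of convex sets}, Discrete Comput. Geom. 18 (1997), 1--12.

\bibitem{Paw} J. Pawlikowski, {\em The fundamental group of a compact metric space}, Proc. Amer. Math. Soc. 126 (1998), 3083--3087.

\bibitem{Pra1} J. R. Prajs, {\em Homogeneous continua in Euclidean $(n+1)$-space which contain an $n$-cube are $n$-manifolds}, Trans. Amer. Math. Soc. 318 (1990), 143--148.

\bibitem{Pra2} J. R. Prajs, {\em A homogeneous arcwise connected non-locally-connected curve}, Amer. J. Math. 124 (2002), 649--675.

\bibitem{PraList} J. R. Prajs (editor), {\em Open problems in continuum theory}, 2nd edition, \texttt{https://sites.mst.edu/continua}.

\bibitem{Spa} E. Spanier, {\em Algebraic topology}, McGraw-Hill, New York 1966.

\bibitem{Ung} G. S. Ungar, {\em On all kinds of homogeneous spaces}, Trans. Amer. Math. Soc. 212 (1975), 393--400.

\bibitem{Vol} A. Yu. Volovikov, {\em On the van Kampen--Flores theorem}, Math. Notes 59 (1996), 477--481.

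\end{thebibliography}
\end{document}
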